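# Concentration of functionals on Lipschitz spaces without weak\* continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aliaga and Pernecká proved that a measure on the uniform compactification of a complete metric space $M$ induces a weak\* continuous functional on $\mathrm{Lip}_0(M)$ exactly when it is concentrated on $M$. Smith later proved a concentration theorem for all weak\* continuous functionals. We characterize the functionals for which Smith's conclusion holds and compute the distance from any functional to this class. We then weaken continuity in both theorems to Borel measurability, for a class of spaces that includes all closed subsets of $L_p[0,1]$, $1\le p<\infty$. This last improvement fails for a subset of $c_0$.

## 1. Known and new results

Let $(M,d)$ be a complete metric space with base point $0$ and at least two points. Let $\mathbb B$ be the unit ball of $\mathrm{Lip}_0(M)=\mathcal F(M)^*$, and let $M^{\mathcal U}$ be the uniform compactification of $M$. Lipschitz functions are extended continuously to $M^{\mathcal U}$, with values in $[-\infty,\infty]$.

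A *functional* is an element of $\mathrm{Lip}_0(M)^*$. It is *majorizable* if it is a difference of two positive functionals. It is *Borel* if its restriction to $(\mathbb B,w^*)$ is Borel.

A Borel measure $\nu$ on $M^{\mathcal U}$ is *almost Radon* if $\nu(\{0\})=0$ and $\nu$ is Radon on every closed set missing $0$. If $\int d(\cdot,0)\,d|\nu|<\infty$, it induces the functional $\mathcal L\nu(f)=\int f\,d\nu$.

General functionals have De Leeuw representations. Let $\Omega$ be the Stone–Čech compactification of $\{(x,y)\in M^2:x\ne y\}$. The coordinate maps, the metric, and the quotients
$$\Phi f(x,y)=\frac{f(x)-f(y)}{d(x,y)}$$
extend continuously to $p_1,p_2:\Omega\to M^{\mathcal U}$, $d:\Omega\to[0,\infty]$ and $\Phi f\in C(\Omega)$. Put
$$\Omega_M=p_1^{-1}(M)\cap p_2^{-1}(M).$$
A Radon measure $\mu$ on $\Omega$ *represents* $\phi$ if $\phi(f)=\int\Phi f\,d\mu$ for all $f$. It is *optimal* if also $\mu\geq0$ and $\|\mu\|=\|\phi\|$. Every functional has an optimal representation [APS1, Proposition 1.1].

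### Previous results

1. The key theorem of Aliaga and Pernecká [AP, Theorem 4.11] states that $\mathcal L\nu\in\mathcal F(M)$ if and only if $\nu$ is concentrated on $M$. Raad [R] settled the case of non-regular Borel measures on $M$.
2. Smith [S, Corollary 5.6] proved that every $\phi\in\mathcal F(M)$ has an optimal representation concentrated on $\Omega_M$, with both coordinates in $\operatorname{supp}\phi\cup\{0\}$. Aliaga, Pernecká and Smith [APS2, Theorem 2.1] deduced that $\phi$ is a convex series of compactly supported elements.
3. Weakly Cauchy sequences in $\mathcal F(M)$ are uniformly approximable by elements supported on a common compact set [ANPP], building on [K1]. Pachl [P1] proved that the Radon measures on $M$ are weakly sequentially complete in duality with the bounded uniformly continuous functions.

### New results

Throughout, $F$ and $E$ denote finite subsets of $M$ containing $0$, and $[A]_r=\{x\in M:d(x,A)\le r\}$. For $W\subset M$ define
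$$\|\phi\|_W=\sup\{|\phi(f)|:f\in\mathbb B,\ f=0\text{ off }W\},\qquad
\tau(\phi)=\sup_{r>0}\inf_F\|\phi\|_{M\setminus[F]_r}.$$
Then $\tau$ is a seminorm dominated by the norm. Its kernel $\mathcal T(M)$ is a closed subspace containing $\mathcal F(M)$, and we call its elements *tight*.

We say that $\phi$ is *carried by* $A$ if $\|\phi\|_{M\setminus[A]_r}=0$ for all $r>0$. Functionals carried by compact sets are tight. These include derivations at points of $M$, so $\mathcal T(M)\ne\mathcal F(M)$ whenever $M$ has a non-isolated point.

For $k\ge1$ put
$$g_k=\min\{1,1/(kd)\}\in C(\Omega),\qquad J(\mu)=\sum_{k\ge1}2^{-k}\int g_k\,d\mu .$$
Call a representation of $\phi$ *reduced* if it minimizes $J$ among the optimal representations of $\phi$. Reduced representations exist by weak\* compactness.

**Theorem A.** *For any functional $\phi$, the following are equivalent.*

- (i) *$\phi$ is tight.*
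- (ii) *Some representation of $\phi$ is concentrated on $\Omega_M$.*
- (iii) *Every reduced representation of $\phi$ is concentrated on $\Omega_M$.*
- (iv) *$\phi=\sum_n\phi_n$, where $\|\phi\|=\sum_n\|\phi_n\|$ and each $\phi_n$ is carried by a compact set $K_n\subset M$.*

*If a tight $\phi$ is carried by a closed set $A\ni0$, then in* (iii) *both coordinates lie in $A$ almost everywhere, and in* (iv) *one can take $K_n\subset A$.*

*Moreover, every functional $\phi$ satisfies*
$$\operatorname{dist}(\phi,\mathcal T(M))=\inf\{|\mu|(\Omega\setminus\Omega_M):\mu\text{ represents }\phi\}=\tau(\phi).\tag{1}$$

This replaces Smith's sufficient condition by a necessary and sufficient one. The idea of selecting an optimal representation by a further minimization is his, but our proof does not use his theory.

Say that $M$ has *property* (H) if it is separable and each of its balls is uniformly homeomorphic to a subset of the unit ball of $\ell_2$. Closed subsets of $L_p[0,1]$, $1\le p<\infty$, have (H), by the Mazur map. So do closed subsets of separable Banach lattices of finite cotype [BL, Chapter 9].

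**Theorem B.**

- (a) *For every $M$, the space $\mathcal T(M)$ is weak\* sequentially closed in $\mathrm{Lip}_0(M)^*$.*
- (b) *If $M$ has* (H), *every Borel functional is tight.*

Part (a) adapts the gliding hump method of [K1, ANPP]. Part (b) uses Baire category, in the tradition of Christensen and Pachl [CP].

If $M$ has (H), let $\mathcal E(M)$ be the space of Borel functionals. Otherwise let it be the smallest weak\* sequentially closed set containing $\mathcal F(M)$. In both cases it contains all transfinitely iterated sequential limits of elements of $\mathcal F(M)$.

Write $\rho_F=d(\cdot,F)$ and $\rho=\rho_{\{0\}}$, and define $\sigma=\inf_F\rho_F$ on $M^{\mathcal U}$. The next result is the direct strengthening of [AP, Theorem 4.11].

**Theorem C.**

- (a) *Every majorizable functional in $\mathcal E(M)$ belongs to $\mathcal F(M)$.*
- (b) *If an almost Radon measure $\nu$ on $M^{\mathcal U}$ induces a functional, then*
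$$\operatorname{dist}(\mathcal L\nu,\mathcal F(M))=\operatorname{dist}(\mathcal L\nu,\mathcal E(M))=\tau(\mathcal L\nu)\le\int\sigma\,d|\nu|,$$
*with equality if $\nu\ge0$. For signed as well as positive $\nu$, these distances vanish if and only if $\nu$ is concentrated on $M$.*

Property (H) cannot be replaced by separability, and sequential continuity does not force concentration.

**Theorem D.** *In each of the following cases there are a bounded complete space $M$ and a point $\zeta\in M^{\mathcal U}\setminus M$ with $\|\delta(\zeta)\|=\operatorname{dist}(\delta(\zeta),\mathcal F(M))=1$.*

- (a) *$M\subset c_0$, and $\delta(\zeta)$ is Borel.*
- (b) *$M$ has density $\aleph_1$, and $\delta(\zeta)$ is weak\* sequentially continuous.*

Raad [R, Problem 4.3] asked whether ZFC proves the existence of a sequentially normal functional outside $\mathcal F(M)$. His example needs a real-valued measurable cardinal. Part (b) answers the question affirmatively. The phenomenon in (b) goes back, in the language of uniform spaces, to Pelant [Pe]; see also [P2]. Our construction gives both parts at once, using Kalton's interlacing idea [K2, K3].

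Finally, Section 8 answers both parts of [AP, Question 1] in the negative.

## 2. Preliminaries

The bounded Lipschitz functions are dense in $C(M^{\mathcal U})$. We also use the standard fact that a bounded decreasing net of continuous functions on a compact space converges to its infimum in $L_1$ of every Radon measure.

The function $\sigma$ is upper semicontinuous, and
$$\{\sigma=0\}=M.\tag{2}$$
Indeed, if $\sigma(\zeta)=0$, choose $x_n\in M$ with $d(\cdot,x_n)(\zeta)\to0$. The triangle inequality shows that $(x_n)$ is Cauchy, and its limit $x$ satisfies $d(\cdot,x)(\zeta)=0$. Thus all bounded Lipschitz functions agree at $x$ and $\zeta$, so $\zeta=x$.

**Bounded overlap.** Suppose each point lies in at most $N$ of the sets $W_i$, and $f_i\in\mathbb B$ vanishes off $W_i$. If $|a_i|\le1$, then $\sum a_if_i$ is $2N$-Lipschitz. Hence
$$\sum_i\|\phi\|_{W_i}\le2N\|\phi\|.\tag{3}$$

**Cutoffs.** Let $\vartheta:[0,\infty)\to[0,1]$ satisfy $|\vartheta(s)-\vartheta(t)|\le L|\log(s/t)|$ for $s,t>0$. If $f\in\mathbb B$ vanishes on $F$, then
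$$\|f\,\vartheta(\rho_F)\|_L\le1+L.\tag{4}$$
To see this, suppose $0<\rho_F(y)\le\rho_F(x)$. Since $|f|\le\rho_F$, the increment between $x$ and $y$ is at most
$$d(x,y)+L\rho_F(y)\log\frac{\rho_F(x)}{\rho_F(y)}\le(1+L)d(x,y).$$
The case $y\in F$ is immediate.

Applying (4) to $\vartheta(t)=\min\{1,\log^+(t/R)\}$ and to $1-\vartheta$ gives, with $M_R=\{x\in M:\rho(x)\le R\}$,
$$\|\phi\|_W\le2\|\phi\|_{W\cap M_{3R}}+2\|\phi\|_{W\setminus M_R}.\tag{5}$$
Consequently $\phi$ is tight if and only if it satisfies both

- **(T1)** $\|\phi\|_{M\setminus M_R}\to0$ as $R\to\infty$;
- **(T2)** $\inf_F\|\phi\|_{M_R\setminus[F]_r}=0$ for all $R,r>0$.

We shall also need the condition

- **(T0)** $\|\phi\|_{M_s}\to0$ as $s\to0$.

**Identities on $\Omega$.** For a bounded function $f$ on $M^{\mathcal U}$, write $f_i=f\circ p_i$ and $\bar f=(f_1+f_2)/2$ in the rest of this section and in Section 3. By density, bounded Lipschitz functions $f,h$ satisfy
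$$\Phi(fh)=\bar h\,\Phi f+\bar f\,\Phi h\ \text{ on }\Omega,\qquad
\Phi f=\frac{f_1-f_2}{d}\ \text{ on }\{d>0\}.\tag{6}$$
We use the conventions $1/0=\infty$ and $1/\infty=0$.

## 3. Reduced representations

The first lemma says that no part of a reduced representation moves more mass than necessary.

**Lemma 1.** *Let $\mu$ be reduced and let $0\le\lambda\le\mu$. For Lipschitz $f$ put $\psi(f)=\int\Phi f\,d\lambda$. If $|\psi(f)|\le C\|f\|_\infty$ for all bounded Lipschitz $f$, then*
$$\int\frac2d\,d\lambda\le C.$$

*Proof.* Fix $k\ge1$ and put $G=\sum_{j\ne k}2^{-j}g_j$. For Lipschitz $f$ and $a,b,c\ge0$, set
$$Q(f,a,b,c)=\psi(f)+\int(a+bG)\,d\lambda+\frac{cC}{2k}.$$
We claim that
$$\Phi f+a+bG+cg_k\ge0\quad\Longrightarrow\quad Q(f,a,b,c)\ge0.\tag{7}$$

The function $e=ad+b\sum_{j\ne k}2^{-j}\min\{d,1/j\}$ is a pseudometric on $M$. The hypothesis of (7), at $(x,y)$ and at $(y,x)$, gives
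$$|f(x)-f(y)|\le e(x,y)+c/k.$$
Let $f'(x)=\inf_y(f(y)+e(x,y))$. Then $0\le f-f'\le c/k$ and $|\Phi f'|\le a+bG$. Since $\psi$ annihilates constants,
$$|\psi(f)|\le|\psi(f')|+\Big|\psi\Big(f-f'-\frac c{2k}\Big)\Big|
\le\int(a+bG)\,d\lambda+\frac{cC}{2k}.$$
This proves (7).

For $v\in C(\Omega)$ define
$$P(v)=\inf\{Q(f,a,b,c):v\le\Phi f+a+bG+cg_k\}.$$
By (7), $|P(v)|\le\|v\|_\infty\|\lambda\|$, and $P$ is sublinear. The Hahn–Banach theorem gives a linear functional $\lambda'\le P$. As $P(v)\le0$ for $v\le0$, it is a positive Radon measure. Testing on $\pm\Phi f$, $1$, $G$ and $g_k$ gives
$$\int\Phi f\,d\lambda'=\psi(f),\quad\|\lambda'\|\le\|\lambda\|,\quad
\int G\,d\lambda'\le\int G\,d\lambda,\quad\int g_k\,d\lambda'\le\frac C{2k}.$$

Thus $\mu-\lambda+\lambda'$ is an optimal representation of the same functional as $\mu$. Since $\mu$ is reduced, $J(\lambda)\le J(\lambda')$. The last two inequalities then force $\int g_k\,d\lambda\le C/(2k)$, that is,
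$$\int2\min\{k,1/d\}\,d\lambda\le C.$$
Let $k\to\infty$. ∎

**Proposition 2.** *Let $\mu$ be a reduced representation of $\phi$ with $\mu\{d=\infty\}=0$. Let $(u_\gamma)$ be a decreasing net of nonnegative functions in $\mathbb B$, and put $u=\inf_\gamma u_\gamma$ on $M^{\mathcal U}$. Suppose that*
$$\lim_\gamma\|\phi\|_{\{x\in M:\,u_\gamma(x)>r\}}=0\qquad\text{for every }r>0.$$
*Then $\mu$ is concentrated on $Z=\{u\circ p_1=u\circ p_2=0\}$.*

*Proof.* Fix $r>0$ and set
$$\theta_r(t)=\min\{1,(t/r-1)^+\},\qquad h_\gamma=\theta_r(u_\gamma),\qquad h=\theta_r(u).$$
Then $h_\gamma\circ p_i\to h_i$ in $L_1(\mu)$ for $i=1,2$. Passing to a subnet, we may assume that $\Phi h_\gamma\to w$ weak\* in $L_\infty(\mu)$, where $|w|\le1/r$.

Let $f$ be bounded and Lipschitz. The functions $fh_\gamma$ are bounded in $\mathrm{Lip}_0(M)$ and vanish off $\{u_\gamma>r\}$, so $\phi(fh_\gamma)\to0$. By (6),
$$\psi(f):=\int\bar h\,\Phi f\,d\mu=-\int\bar f\,w\,d\mu.\tag{8}$$
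Lemma 1, applied to $\lambda=\bar h\mu$, gives
$$I:=\int\frac2d\,d\lambda\le\frac{\|\mu\|}r<\infty.$$
In particular, $u\circ p_1$ and $u\circ p_2$ are at most $r$ almost everywhere on $\{d=0\}$. Since this holds for every $r>0$, almost every point of $\{d=0\}$ belongs to $Z$.

We now identify $w$ for our fixed $r$. The open sets $\{u_\gamma\circ p_1<r,\ u_\gamma\circ p_2<r\}$ increase and cover $Z$, and $\Phi h_\gamma$ vanishes on the set with index $\gamma$. Thus $\Phi h_\gamma$ is eventually zero on each compact subset of $Z$. By regularity, $w=0$ almost everywhere on $Z$, and hence on $\{d=0\}$.

On each set $\{d\ge1/n\}$, (6) shows that $\Phi h_\gamma\to(h_1-h_2)/d$ in $L_1(\mu)$. So $w=(h_1-h_2)/d$ almost everywhere on $\{d>0\}$.

Let $\pi$ be the measure on $\{0<d<\infty\}$ with density $1/d$ with respect to $\mu$. Then $I=\int(h_1+h_2)\,d\pi$, and (8) becomes
$$\psi(f)=\int\bar h\,(f_1-f_2)\,d\pi=-\int\bar f\,(h_1-h_2)\,d\pi.$$
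Averaging these two expressions gives
$$\psi(f)=\frac12\int(f_1h_2-f_2h_1)\,d\pi,\qquad\text{so}\qquad|\psi(f)|\le\frac I2\|f\|_\infty.$$

A second application of Lemma 1 yields $I\le I/2$. Since $I$ is finite, $I=0$. As $\mu\{d=\infty\}=0$, it follows that $h_1=h_2=0$ almost everywhere. Let $r\to0$ along a sequence. ∎

**Proof of the equivalences in Theorem A.**

(i)⇒(iii). Let $\mu$ be a reduced representation of a tight $\phi$. For $f\in\mathbb B$, let $f^{(R)}$ be its truncation to $[-R,R]$. Both $f^{(R)}$ and $f-f^{(R)}$ lie in $\mathbb B$, and the latter vanishes on $M_R$. By (T1), the bounded members of $\mathbb B$ therefore norm $\phi$.

For bounded $f$ we have $\Phi f=0$ on $\{d=\infty\}$. Hence $\|\mu\|=\|\phi\|\le\mu\{d<\infty\}$, and so $\mu\{d=\infty\}=0$. Now apply Proposition 2 to the net $(\rho_F)_F$ and use (2).

If $\phi$ is carried by a closed set $A\ni0$, apply Proposition 2 also to the constant net $d(\cdot,A)$. It follows that both coordinates lie in $A$ almost everywhere.

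(iii)⇒(ii) is immediate, and (iv)⇒(i) holds because $\mathcal T(M)$ is a closed subspace.

(ii)⇒(i) and (iii)⇒(iv). Let $\mu$ represent $\phi$ and be concentrated on $\Omega_M$. Choose disjoint compact sets $C_n\subset\Omega_M$ whose union has full $|\mu|$-measure. Let $\phi_n$ be represented by $\mu|_{C_n}$, and put $K_n=p_1(C_n)\cup p_2(C_n)$.

If $f$ vanishes on $[K_n]_r$, then $\Phi f=0$ on $C_n$. Thus $\phi_n$ is carried by the compact set $K_n$. Also $\phi=\sum\phi_n$ and $\sum\|\phi_n\|\le\|\mu\|$, so $\phi$ is tight. If $\mu$ is optimal, this is the decomposition in (iv). If both coordinates lie in $A$ almost everywhere, we can choose the $C_n$ so that $K_n\subset A$. ∎

## 4. The distance formula

For $W\subset M$ put $\tau(\phi;W)=\sup_{t>0}\inf_E\|\phi\|_{W\setminus[E]_t}$.

**Lemma 3.** *For every $\phi$ and $\varepsilon>0$ there is $s>0$ such that $\tau(\phi;[F]_s)\le\varepsilon$ for all $F$.*

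*Proof.* Otherwise we can choose recursively $s_1>s_2>\dots>0$ and finite sets $F_j$ such that
$$\|\phi\|_{[F_j]_{s_j}\setminus[E]_{s_{j+1}}}>\varepsilon\qquad\text{for all }j\text{ and all }E.$$
For $E=F_1\cup\dots\cup F_n$, the sets $[F_j]_{s_j}\setminus[E]_{s_{j+1}}$, $j\le n$, are pairwise disjoint. By (3), $n\varepsilon\le2\|\phi\|$ for every $n$, which is impossible. ∎

**Lemma 4.** *For every $\phi$ and $0<\varepsilon<1$ there is a functional $\psi$ with*
$$\|\psi\|\le(1+\varepsilon)(\tau(\phi)+\varepsilon),\qquad\tau(\phi-\psi)\le2\varepsilon.$$

*Proof.* Take $s$ from Lemma 3. Put $r=s\exp(-1/\varepsilon)$ and choose $F$ with $\|\phi\|_{M\setminus[F]_r}\le\tau(\phi)+\varepsilon$. The function
$$\chi=\min\{1,\varepsilon\log^+(\rho_F/r)\}$$
equals $0$ on $[F]_r$ and $1$ off $[F]_s$. By (4), the functional $f\mapsto\phi(f\chi)$ on the subspace $\{f:f|_F=0\}$ has norm at most $(1+\varepsilon)(\tau(\phi)+\varepsilon)$. Let $\psi$ be a norm-preserving extension to $\mathrm{Lip}_0(M)$.

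If $E\supset F$ and $f\in\mathbb B$ vanishes on $[E]_t$, then $(\phi-\psi)(f)=\phi(f(1-\chi))$. The function $f(1-\chi)$ is $2$-Lipschitz by (4) and vanishes off $[F]_s\setminus[E]_t$. Hence $\tau(\phi-\psi)\le2\tau(\phi;[F]_s)\le2\varepsilon$. ∎

**Proof of (1).** Clearly $\tau(\phi)\le\operatorname{dist}(\phi,\mathcal T(M))$. For the converse, fix $0<\varepsilon<1$ and set $\phi_0=\phi$. Apply Lemma 4 to $\phi_n$ and $\varepsilon_n=2^{-n}\varepsilon$ to obtain $\psi_n$, and put $\phi_{n+1}=\phi_n-\psi_n$.

For $n\ge1$ we have $\tau(\phi_n)\le4\varepsilon_n$ and $\|\psi_n\|\le10\varepsilon_n$. Thus $\phi-\sum_n\psi_n$ is tight, and
$$\operatorname{dist}(\phi,\mathcal T(M))\le(1+\varepsilon)(\tau(\phi)+\varepsilon)+10\varepsilon.$$
Letting $\varepsilon\to0$ shows that the distance equals $\tau(\phi)$.

If $\mu$ represents $\phi$, then $\mu|_{\Omega_M}$ represents a tight functional within $|\mu|(\Omega\setminus\Omega_M)$ of $\phi$. Conversely, let $\phi'$ be tight. Add a representation of $\phi'$ concentrated on $\Omega_M$ to an optimal representation of $\phi-\phi'$. The sum represents $\phi$ and has variation at most $\|\phi-\phi'\|$ off $\Omega_M$. This completes the proof of Theorem A. ∎

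## 5. Automatic tightness

### Sequential limits

The following proposition contains Theorem B(a).

**Proposition 5.** *Let $\phi_n\to\phi$ weak\*. If every $\phi_n$ is tight, then so is $\phi$. If every $\phi_n$ satisfies* (T0), *then so does $\phi$.*

*Proof.* Put $N(W)=\sup_n\|\phi_n\|_W$. This is finite and at least $\|\phi\|_W$. We first show that
$$N(W_k)\to0\quad\text{for every sequence of pairwise disjoint sets }W_k.\tag{9}$$
Let $f_k\in\mathbb B$ vanish off $W_k$. The pointwise sum $a\mapsto\sum a_kf_k$ defines a bounded operator from $\ell_\infty$ to $\mathrm{Lip}_0(M)$. Phillips' lemma states that a weak\* null sequence in $\ell_\infty^*$ restricts to a norm null sequence in $c_0^*$. Hence
$$\sum_k|(\phi_n-\phi)(f_k)|\to0\qquad(n\to\infty).$$
By (3), $\phi(f_k)$ and each $\phi_n(f_k)$ tend to zero as $k\to\infty$. Therefore $\sup_n|\phi_n(f_k)|\to0$, which proves (9).

*Condition* (T1). Suppose that all $\phi_n$ satisfy (T1), but $N(M\setminus M_R)>\varepsilon>0$ for all $R$. Given $R$, choose $n$ with $\|\phi_n\|_{M\setminus M_R}>\varepsilon$. Applying (5) with a sufficiently large radius $R'$ gives $N(M_{3R'}\setminus M_R)>\varepsilon/4$. Repeating this produces disjoint annuli that contradict (9).

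*Condition* (T0). Suppose that all $\phi_n$ satisfy (T0), but $N(M_s)>\varepsilon$ for all $s>0$. Given $s$, applying (5) with a sufficiently small radius $t$ gives $N(M_s\setminus M_t)>\varepsilon/4$. Again, repetition contradicts (9).

*Condition* (T2). Suppose that all $\phi_n$ are tight, but $N(M_R\setminus[F]_r)>\varepsilon$ for all $F$. Put $L=1+2R/r$. Given $F$, choose $n$ with $\|\phi_n\|_{M_R\setminus[F]_r}>\varepsilon$. Then choose $E\supset F$ with
$$\|\phi_n\|_{M\setminus[E]_{r/2}}<\varepsilon/(2L).$$
Let $\chi=\theta_{r/2}(\rho_E)$. If $f\in\mathbb B$ vanishes off $M_R$, then $f\chi$ and $f(1-\chi)$ are $L$-Lipschitz. Therefore
$$\varepsilon<L\|\phi_n\|_{M\setminus[E]_{r/2}}+L\|\phi_n\|_{[E]_r\setminus[F]_r}.$$
So $N([E]_r\setminus[F]_r)>\varepsilon/(2L)$. Repeating with $E$ in place of $F$ contradicts (9). ∎

### Borel functionals

Here $\mathbb N=\{0,1,\dots\}$, and subsets of $\mathbb N$ are identified with points of $2^{\mathbb N}$.

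**Lemma 6.** *Let $M$ be separable and let $\phi$ be Borel. Let $D\subset M$, and let $q_k:D\to[0,1]$ satisfy $\sum_kq_k\le1$. Fix $c>0$ and put*
$$q_{A,n}=\sum_{k\in A,\ k\ge n}q_k,\qquad
v(A)=\lim_n\|\phi\|_{\{x\in D:\,q_{A,n}(x)\ge c\}}.$$
*Then there is $A\subset\mathbb N$ with $v(A)=v(\mathbb N\setminus A)=0$.*

*Proof.* The limit exists by monotonicity. Since $M$ is separable, $(\mathbb B,w^*)$ is compact and metrizable. For each $x\in D$, the map $A\mapsto q_{A,n}(x)$ is continuous. Hence
$$\{(A,f)\in2^{\mathbb N}\times\mathbb B: f\text{ vanishes off }\{x\in D:q_{A,n}(x)\ge c\}\}$$
is closed, being defined by one closed condition for each $x\in M$.

For each $t$, intersect this set with the Borel set $\{|\phi(f)|>t\}$ and project to $2^{\mathbb N}$. This shows that $\{A:\|\phi\|_{\{q_{A,n}\ge c\}}>t\}$ is analytic, so it has the Baire property. Thus $v$ is Baire measurable.

Finite changes of $A$ do not alter $v(A)$. By the topological zero–one law [Ke, 8.47], $v$ equals a constant $v_0$ on a comeager set.

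For $m\ge2$, the maps $\{1,\dots,m\}^{\mathbb N}\to2^{\mathbb N}$ given by $s\mapsto s^{-1}(i)$ are continuous and open. Preimages of comeager sets under them are therefore comeager. So there is a partition $A_1,\dots,A_m$ of $\mathbb N$ with $v(A_i)=v_0$ for all $i$.

Each point lies in at most $1/c$ of the sets $\{q_{A_i,0}\ge c\}$. By (3), $mv_0\le2\|\phi\|/c$. Since $m$ is arbitrary, $v_0=0$. Now take $m=2$. ∎

The following proposition contains Theorem B(b).

**Proposition 7.** *If $M$ is separable, every Borel functional $\phi$ satisfies* (T0) *and* (T1). *If $M$ has* (H), *then $\phi$ also satisfies* (T2).

*Proof.* On $D=M\setminus\{0\}$ put $\ell=|\log\rho|$ and $q_k=(1-|\ell-k|)^+$, so that $\sum_kq_k=1$. Take $A$ from Lemma 6 with $c=1/3$. Let
$$\chi=\min\{1,(3q_{A,0}-1)^+\},\qquad\chi(0)=0.$$
On $D$, this is a $3$-Lipschitz function of $\log\rho$.

Suppose $f\in\mathbb B$ vanishes off $\{\ell>n\}$. On that set $q_k=0$ for $k<n$. Hence $f\chi$ vanishes off $\{q_{A,n}\ge c\}$, and $f(1-\chi)$ vanishes off $\{q_{\mathbb N\setminus A,n}\ge c\}$. Both functions are $4$-Lipschitz by (4). It follows that $\|\phi\|_{\{\ell>n\}}\to0$, which gives (T0) and (T1).

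Now assume (H) and fix $R,r>0$. Let $z=(z_k)$ be a uniform embedding of $D=M_R$ into the unit ball of $\ell_2$. Choose $\eta>0$ such that
$$\|z(x)-z(y)\|_2\le3\eta\quad\Longrightarrow\quad d(x,y)\le r.$$
Put $q_k=z_k^2$ and $c=\eta^2/3$. Since $\|q(x)-q(y)\|_1\le2\|z(x)-z(y)\|_2$, there is $t>0$ such that $d(x,y)<t$ implies $\|q(x)-q(y)\|_1\le c$. Take $A$ from Lemma 6 for these data.

For each $n$, split $\{q_{\mathbb N,n}\le\eta^2\}$ into finitely many pieces on which the first $n$ coordinates of $z$ vary by at most $\eta$ in Euclidean norm. The image of each piece has diameter at most $3\eta$. Hence there is a finite set $F_n$ with
$$\{q_{\mathbb N,n}\le3c\}\subset[F_n]_r.$$

Let $P_n=\{x\in D:q_{A,n}(x)<c\}$ and $\chi_n=\min\{1,d(\cdot,P_n)/t\}$, with $\chi_n=1$ if $P_n$ is empty. Suppose $f\in\mathbb B$ vanishes off $M_R\setminus[F_n]_r$. Then $f\chi_n$ vanishes off $\{q_{A,n}\ge c\}$.

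Wherever $f(1-\chi_n)\ne0$, we have $q_{A,n}<2c$ and $q_{\mathbb N,n}>3c$, so $q_{\mathbb N\setminus A,n}>c$. Both $f\chi_n$ and $f(1-\chi_n)$ are $(1+R/t)$-Lipschitz. Thus
$$\|\phi\|_{M_R\setminus[F_n]_r}\le\Big(1+\frac Rt\Big)\Big(\|\phi\|_{\{q_{A,n}\ge c\}}+\|\phi\|_{\{q_{\mathbb N\setminus A,n}\ge c\}}\Big)\longrightarrow0.$$
This is (T2). ∎

## 6. Proof of Theorem C

The annihilator of $\{f:f|_F=0\}$ is $\operatorname{span}\delta(F)$. By the Hahn–Banach theorem,
$$\operatorname{dist}(\phi,\mathcal F(M))=\inf_F\sup\{|\phi(f)|:f\in\mathbb B,\ f|_F=0\}.\tag{10}$$
Put
$$\alpha(\phi)=\lim_{r\to0}\sup\{|\phi(f)|:f\in\mathbb B,\ \|f\|_\infty\le r\}.$$
If $f\in\mathbb B$ vanishes on $F$, then $f-f^{(r)}\in\mathbb B$ vanishes on $[F]_r$, where $f^{(r)}$ is again the truncation. Hence every functional satisfies
$$\tau(\phi)\le\operatorname{dist}(\phi,\mathcal F(M))\le\tau(\phi)+\alpha(\phi).\tag{11}$$

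**(a)** Finitely supported functionals are tight and satisfy (T0). By Propositions 5 and 7, every element of $\mathcal E(M)$ has both properties.

Let $\phi=\phi^+-\phi^-\in\mathcal E(M)$ with $\phi^\pm\ge0$. For $s>0$ put $\chi=\min\{1,\log^+(\rho/s)\}$. If $f\in\mathbb B$ and $\|f\|_\infty\le r$, then $|f\chi|\le(r/s)\rho$. Using (4) for $f(1-\chi)$, we obtain
$$|\phi(f)|\le\frac rs(\phi^++\phi^-)(\rho)+2\|\phi\|_{M_{3s}}.$$
Letting first $r\to0$ and then $s\to0$ gives $\alpha(\phi)=0$. By (11), $\phi\in\mathcal F(M)$.

**(b)** Dominated convergence gives
$$\alpha(\mathcal L\nu)\le\lim_{r\to0}\int\min\{r,\rho\}\,d|\nu|=0.$$
The two equalities now follow from (11), (1) and the inclusions $\mathcal F(M)\subset\mathcal E(M)\subset\mathcal T(M)$.

The supremum in (10) is at most $\int\rho_F\,d|\nu|$. If $\nu\ge0$, this value is attained at $f=\rho_F$. Moreover,
$$\inf_F\int\rho_F\,d|\nu|=\int\sigma\,d|\nu|.$$
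Indeed, this holds on each compact set $\{1/n\le\rho\le n\}$, where $|\nu|$ is Radon. The integrals over the complement are small for large $n$, uniformly in $F$, because $\rho_F\le\rho$.

In particular, by (2), the distances vanish if $\nu$ is concentrated on $M$.

Conversely, suppose $\tau(\mathcal L\nu)=0$ and fix $r>0$. The functions $\theta_r(\rho_F)$ vanish outside $\{\rho\ge r\}$, on which $\nu$ is Radon. For every bounded Lipschitz $f$,
$$\int f\,\theta_r(\sigma)\,d\nu=\lim_F\mathcal L\nu\big(f\,\theta_r(\rho_F)\big)=0.$$
So the Radon measure $\theta_r(\sigma)\nu$ is zero, and $|\nu|\{\sigma>r\}=0$. Since $r$ is arbitrary, $\nu$ is concentrated on $M$. ∎

## 7. Proof of Theorem D

Let $\kappa$ be $\omega$ or $\omega_1$. For a finite tuple $a=(a_1<\dots<a_n)$ in $\kappa$, define $x_a\in\ell_\infty(\kappa)$ by
$$x_a(\gamma)=\frac1n\,\#\{i:a_i\ge\gamma\}.$$
Let $M$ be the closure of the set consisting of $0$ and all the $x_a$, for all lengths $n\geq1$. It is complete, has diameter $1$ and has density $|\kappa|$. Every element of $M$ tends to zero along $\kappa$. In particular, $M\subset c_0$ if $\kappa=\omega$.

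For Lipschitz $f$ define
$$U_nf=\limsup_{a_1\to\kappa}\cdots\limsup_{a_n\to\kappa}f(x_a),\qquad L_nf=-U_n(-f).$$
Thus $L_n$ is the corresponding iterated lower limit. We claim that
$$|U_nf-L_mf|\le\frac{\|f\|_L}{\min\{n,m\}}.\tag{12}$$

Give the symbol $a_i$ the label $i/n$ and the symbol $b_j$ the label $j/m$. List all $n+m$ symbols in order of nondecreasing label, and fix $\varepsilon>0$.

A bounded function on $\kappa$ is within $\varepsilon$ of its upper limit at arbitrarily large arguments, and likewise for its lower limit. We can therefore assign strictly increasing values to the listed symbols, one at a time, so that:

- fixing $a_i$ changes the remaining iterated upper limit of $f(x_a)$ by less than $\varepsilon$;
- fixing $b_j$ changes the remaining iterated lower limit of $f(x_b)$ by less than $\varepsilon$.

At the end, $|f(x_a)-U_nf|<n\varepsilon$ and $|f(x_b)-L_mf|<m\varepsilon$.

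For any $\gamma$, the symbols with values below $\gamma$ form an initial segment of the list. If it contains $i$ of the $a$'s and $j$ of the $b$'s, then $i/n\le(j+1)/m$ and $j/m\le(i+1)/n$. Hence
$$|x_a(\gamma)-x_b(\gamma)|=|i/n-j/m|\le1/\min\{n,m\}.$$
Letting $\varepsilon\to0$ proves (12).

By (12), the common limit $\Lambda f=\lim_nU_nf=\lim_nL_nf$ exists, and
$$|U_nf-\Lambda f|\le\|f\|_L/n.\tag{13}$$
Each $U_n$ is sublinear, fixes constants and preserves finite maxima. The map $\Lambda$ inherits these properties and is odd, so it is a unital linear lattice homomorphism. It extends to $C(M^{\mathcal U})$ and is therefore evaluation at some $\zeta\in M^{\mathcal U}$.

For $y\in M$ we have $1\ge d(x_a,y)\ge1-y(a_1)$, so $\Lambda(d(\cdot,y))=1$. Thus $\rho(\zeta)=\sigma(\zeta)=1$. In particular $\zeta\notin M$, and Theorem C(b) gives
$$\|\delta(\zeta)\|=\operatorname{dist}(\delta(\zeta),\mathcal F(M))=1.$$

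**(a)** If $\kappa=\omega$, each $U_n$ is obtained from weak\* continuous functions by finitely many countable upper limits. Hence $\delta(\zeta)=\lim_nU_n$ is Borel.

**(b)** Let $\kappa=\omega_1$. Countable subsets of $\omega_1$ are bounded, so every uniformly bounded sequence $(v_k)$ of functions on $\omega_1$ satisfies
$$\limsup_{\gamma\to\omega_1}\sup_kv_k(\gamma)=\sup_k\limsup_{\gamma\to\omega_1}v_k(\gamma).$$
Thus $U_n(\sup_kf_k)=\sup_kU_nf_k$ for every sequence $(f_k)$ in $\mathbb B$. By (13) the same holds for $\Lambda$, and by linearity it also holds for infima.

Consequently $\Lambda$ commutes with pointwise upper and lower limits of sequences in $\mathbb B$. Weak\* convergent sequences are bounded and converge pointwise, so $\delta(\zeta)$ is weak\* sequentially continuous. ∎

## 8. Extended supports can fail the countable chain condition

By [AP, Proposition 3.6], a point $\zeta\in M^{\mathcal U}$ belongs to the extended support $\mathcal S(\phi)$ exactly when every neighbourhood of $\zeta$ contains the support of some $f\in\mathrm{Lip}_0(M)$ with $\phi(f)\ne0$. Question 1 of [AP] asks whether $\mathcal S(\phi)$ is always separable, or at least satisfies the countable chain condition. The following construction builds on [AP, Example 3.15].

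**Proposition 8.** *There are a countable closed set $M\subset\mathbb R^2$ and a positive functional $\phi$ such that $\mathcal S(\phi)$ contains continuum many pairwise disjoint nonempty relatively open sets.*

*Proof.* Partition the positive integers into infinite sets $N_k$, $k\ge1$, and choose a free ultrafilter $\mathcal V_k$ on each $N_k$. For $m\in N_k$ put $x_m=(2^m,0)$ and $y_m=(2^m,1/k)$. Let $M$ consist of these points and the origin, and define
$$\phi(f)=\sum_{k\ge1}2^{-k}\lim_{m,\mathcal V_k}2^{-m}f(x_m).$$

Recall that two subsets of $M$ have disjoint closures in $M^{\mathcal U}$ exactly when they are at positive distance. For a set $A$ of positive integers, let $C_A$ be the closure in $M^{\mathcal U}$ of $\{x_m,y_m:m\in\bigcup_{k\in A}N_k\}$. These sets are clopen, and $C_A\cap C_{A'}=C_{A\cap A'}$.

Suppose $A$ is finite. Then $C_A$ splits into two clopen sets, the closures of its $x$-points and of its $y$-points. Any $f\in\mathrm{Lip}_0(M)$ supported in one of them satisfies $|f(x_m)|\le\|f\|_L$ for all $m$, so $\phi(f)=0$. Thus $\mathcal S(\phi)\cap C_A=\varnothing$.

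Suppose $A$ is infinite. Put $\zeta_k=\lim_{m,\mathcal V_k}x_m$, and let $\zeta\in C_A$ be a cluster point of $(\zeta_k)_{k\in A}$. Given an open set $W\ni\zeta$, choose an open set $V\ni\zeta$ with $\overline V\subset W$. There is $k\in A$ such that
$$\zeta_k\in V\qquad\text{and}\qquad 1/k<d(V\cap M,M\setminus W).$$
Define $f(x_m)=f(y_m)=2^m$ when $m\in N_k$ and $x_m\in V$, and put $f=0$ elsewhere. This function is $2$-Lipschitz and supported in $W$, and $\phi(f)=2^{-k}$. Hence $\zeta\in\mathcal S(\phi)$.

Now let $A$ run through an almost disjoint family of continuum many infinite sets. The sets $\mathcal S(\phi)\cap C_A$ are as required. ∎
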